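# Exotic supersymmetry of soliton pairs from polynomial interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Arancibia, Mateos Guilarte and Plyushchay on the supersymmetry of two $n$-soliton Schrödinger systems with $r$ common bound-state energies. The operators intertwining the two systems correspond to polynomials in one variable, subject to one linear condition for each common level. A dimension count gives the total order $4n-2r+1$ of the two basic intertwiners, and one polynomial identity gives the whole superalgebra. Its dependence on $r$ relative translations, the central charge of isospectral pairs, and the family of finite-gap Bogoliubov–de Gennes systems all follow. The argument is the same for every $n$ and $r$, including exceptional values of the parameters.

## 1. Introduction

Reflectionless potentials connect soliton theory with supersymmetric quantum mechanics. They are the profiles of multi-soliton solutions of the Korteweg–de Vries equation, and they arise from the free particle by Crum–Darboux transformations [1, 2]. Each inherits a higher-order integral from the free momentum. A pair of them,

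$$\mathcal H=\begin{pmatrix}H&0\\0&H'\end{pmatrix},\tag{1.1}$$

therefore has four supercharges instead of the usual two.

Arancibia, Mateos Guilarte and Plyushchay [3] described this structure for two $n$-soliton partners. They found that each coincidence of bound-state energies lowers the total order of the two basic intertwining operators by two and brings one relative translation into the superalgebra. For partners with no common level, their derivation covers all $n$. Coinciding levels are treated case by case for $n=1,2$, through explicit operator identities and singular intermediate Hamiltonians. The case $n=3$ is outlined, and the general rule is stated. The subfamily with first-order supercharges was later established for all $n$, by a recursive construction in [4] and by sending a soliton to infinity in [5]. We know of no earlier proof of the rule for general $n$ and $r$.

Our approach is to transport every intertwiner to the free particle, where it becomes a polynomial in $d/dx$. We then only have to ask which polynomials map one space of Darboux seed functions into the other. No induction on the number of solitons, intermediate Hamiltonian or limit is needed.

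The ingredients have a history. Describing the operators that commute with a *single* Darboux-transformed operator by polynomials preserving a finite-dimensional space is standard in Burchnall–Chaundy theory; see Wilson [6] and Bakalov, Horozov and Yakimov [7, §1.2]. We use the same idea for two operators. Its degree-one case is implicit in the Wronskian calculation of [5, §3]. Andrianov and Sokolov [8] showed that a Schrödinger pair has at most two basic intertwiners, of opposite parity of order, and found the general shape of their algebra. Our degree count is of a kind familiar in rational interpolation [9]. None of these results is assumed below.

Section 2 constructs the systems and states the theorem. Section 3 converts intertwiners into polynomials, and Section 4 derives their orders and the superalgebra. Section 5 treats exact isospectrality, which completes the proof. Section 6 works out particular cases, and Section 7 contains closing remarks.

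## 2. Pairs of reflectionless $n$-soliton systems

We write $\partial=d/dx$ and $H_0=-\partial^2$. A prime labels the partner system and never denotes a derivative. Operators are differential expressions with smooth coefficients on $\mathbb R$, $|D|$ is the order of $D$, and $D^\dagger$ is its formal adjoint. The Hamiltonians are real, so the real and imaginary parts of an intertwiner are again intertwiners. We therefore take scalar operators and polynomials to be real.

### 2.1 The Crum–Darboux construction

Fix $n\ge1$, scaling parameters $0<\kappa_1<\dots<\kappa_n$, and real translation parameters $\tau_j$. Let $\psi_j=\cosh\kappa_j(x+\tau_j)$ for odd $j$, and $\psi_j=\sinh\kappa_j(x+\tau_j)$ for even $j$. Thus

$$\psi_j\propto e^{\kappa_jx}+\nu_je^{-\kappa_jx},\qquad \nu_j=(-1)^{j-1}e^{-2\kappa_j\tau_j}.\tag{2.1}$$

Let $K$ be the span of the $\psi_j$. Their Wronskian is a sum of Vandermonde determinants,

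$$W=2^{-n}\sum_{\epsilon\in\{\pm1\}^n}\ \prod_j e^{\epsilon_j\kappa_j(x+\tau_j)}\prod_{i<j}(\kappa_j-\epsilon_i\epsilon_j\kappa_i)>0 .$$

The $n$-soliton Hamiltonian, whose bound-state energies are $-\kappa_j^2$, and the Crum operator are

$$H=H_0-2(\ln W)_{xx},\qquad \mathbb Au=\frac{W(\psi_1,\dots,\psi_n,u)}{W}.\tag{2.2}$$

The operator $\mathbb A=\partial^n-(\ln W)_x\partial^{n-1}+\cdots$ has kernel $K$. Like any operator with a nonzero constant leading coefficient, it can be cancelled from the left or from the right.

We regard polynomials in $E=-z^2$ as even polynomials in $z$, and put $\Pi=\prod_j(E+\kappa_j^2)$. Three elementary facts will be used.

**(i)** *If $L$ annihilates $K$, then $L=D\mathbb A$ for some operator $D$.* The remainder of the right division of $L$ by $\mathbb A$ has order less than $n$ and annihilates $K$. It vanishes because $W$ has no zeros.

**(ii)** *An operator commuting with $H_0$ has constant coefficients.* Otherwise, let $a\partial^m$ be its highest term with a nonconstant coefficient. Its commutator with $\partial^2$ then has the nonzero leading term $\pm2a_x\partial^{m+1}$.

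**(iii)** *For a polynomial $h(z)$, the operator $h(\partial)$ annihilates $K$ if and only if $\Pi$ divides $h$.* By (2.1), both conditions say that $h(\pm\kappa_j)=0$ for all $j$.

These facts give the classical relations [1, 2]

$$H\mathbb A=\mathbb AH_0,\qquad \mathbb A^\dagger H=H_0\mathbb A^\dagger,\qquad \mathbb A^\dagger\mathbb A=\Pi(H_0).\tag{2.3}$$

Indeed, $H_0K\subset K$, so $\mathbb AH_0=L\mathbb A$ by (i). Comparing the three highest coefficients gives $L=H$. The second relation is the adjoint of the first. Hence $\mathbb A^\dagger\mathbb A$ commutes with $H_0$. It annihilates $K$ and has leading term $(-1)^n\partial^{2n}$, so (ii) and (iii) give the third relation.

It follows that the Lax operator $Z=\mathbb A\partial\mathbb A^\dagger=-Z^\dagger$, of order $2n+1$, commutes with $H$.

### 2.2 Statement of the result

Let $H'$ be a second $n$-soliton system, with parameters $\kappa'_k,\tau'_k$. Suppose that the two systems have exactly $r$ scaling parameters in common, $\mu_1,\dots,\mu_r$. If $\mu_l=\kappa_j=\kappa'_k$, define the *relative translation* $\theta_l$ and the number $\rho_l$ by

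$$\theta_l=\tau_j-\tau'_k,\qquad \rho_l=\frac{\nu'_k}{\nu_j}=(-1)^{j+k}e^{2\mu_l\theta_l}.\tag{2.4}$$

Separate the common levels from the others by writing

$$c=\prod_{l=1}^r(E+\mu_l^2),\qquad \Pi=p\,c,\qquad \Pi'=p'c,\qquad p_\pm=p\pm p'.\tag{2.5}$$

An *intertwiner* is an operator $D$ with $HD=DH'$. Two intertwiners $X,Y$ and the Lax operators give Hermitian integrals of (1.1):

$$\mathcal S_1=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix},\qquad \mathcal Q_1=\begin{pmatrix}0&Y\\Y^\dagger&0\end{pmatrix},\qquad \mathcal P_1=-i\begin{pmatrix}Z&0\\0&Z'\end{pmatrix},$$

together with $\mathcal S_2=i\sigma_3\mathcal S_1$, $\mathcal Q_2=i\sigma_3\mathcal Q_1$ and $\mathcal P_2=\sigma_3\mathcal P_1$. The grading operator is $\sigma_3$.

**Theorem.** For all values of the parameters, the following statements hold.

- **(A)** There are intertwiners $X$ of odd order and $Y$ of even order such that every intertwiner is uniquely of the form $u(H)X+v(H)Y$ with polynomials $u,v$. Their orders satisfy
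$$|X|+|Y|=4n-2r+1 .$$
For $r=0$ one can take $X=\mathbb A\partial\mathbb A'^\dagger$ and $Y=\mathbb A\mathbb A'^\dagger$.

- **(B)** Every matrix differential operator commuting with $\mathcal H$ is a combination of $1,\sigma_3,\mathcal P_a,\mathcal S_a,\mathcal Q_a$ whose coefficients are complex polynomials in $\mathcal H$. With $X,Y$ suitably normalized, there are polynomials $\alpha,\beta,\gamma$ in $E$ such that
$$\begin{aligned}
\{\mathcal S_a,\mathcal S_b\}&=2\delta_{ab}\,pp'\alpha,\qquad \{\mathcal Q_a,\mathcal Q_b\}=2\delta_{ab}\,pp'\beta,\\
\{\mathcal S_a,\mathcal Q_b\}&=2\delta_{ab}\,pp'\gamma+\epsilon_{ab}\,(p_+\mathcal P_1-p_-\mathcal P_2),\\
[\mathcal P_1,\mathcal S_a]&=ip_-(\alpha\mathcal Q_a-\gamma\mathcal S_a),\qquad [\mathcal P_1,\mathcal Q_a]=ip_-(\gamma\mathcal Q_a-\beta\mathcal S_a),\\
[\mathcal P_2,\mathcal S_a]&=ip_+(\alpha\mathcal Q_a-\gamma\mathcal S_a),\qquad [\mathcal P_2,\mathcal Q_a]=ip_+(\gamma\mathcal Q_a-\beta\mathcal S_a),
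\end{aligned}\tag{2.6}$$
and $[\mathcal P_1,\mathcal P_2]=0$. Here all polynomials are evaluated at $E=\mathcal H$.

- **(C)** At fixed scaling parameters, $\alpha,\beta,\gamma$ can be chosen to depend only on $\theta_1,\dots,\theta_r$. Conversely, they determine these $r$ numbers. In particular, for $r=0$ the superalgebra does not depend on the translations.

- **(D)** $\mathcal P_1$ is a central charge if and only if $r=n$.

- **(E)** A first-order intertwiner exists if and only if $r=n$, all $\theta_j\ne0$, and $\kappa_j\coth\kappa_j\theta_j$ has the same value $C$ for every $j$. The generators then have orders $1$ and $2n$, and $\mathcal S_1$ is a finite-gap Bogoliubov–de Gennes Hamiltonian of the AKNS hierarchy.

## 3. Intertwining operators as polynomials

We first show that *for every intertwiner $D$ there is a polynomial $f(z)$ with*

$$D\mathbb A'=\mathbb Af(\partial),\tag{3.1}$$

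*and that the polynomials arising in this way are exactly those with $f(\partial)K'\subset K$.*

Let $D$ be an intertwiner. By (2.3), $\mathbb A^\dagger D\mathbb A'$ commutes with $H_0$, so by (ii) it equals $h(\partial)$ for some polynomial $h$. Its adjoint $h(-\partial)=\mathbb A'^\dagger D^\dagger\mathbb A$ annihilates $K$. By (iii) and the evenness of $\Pi$, we have $h=\Pi f$. Therefore

$$\mathbb A^\dagger D\mathbb A'=\Pi(H_0)f(\partial)=\mathbb A^\dagger\mathbb Af(\partial).\tag{3.2}$$

Cancelling $\mathbb A^\dagger$ gives (3.1). Applying (3.1) to $K'$ gives $f(\partial)K'\subset K$.

Conversely, suppose $f(\partial)K'\subset K$. Then $\mathbb Af(\partial)$ annihilates $K'$, and (i) supplies an operator $D$ satisfying (3.1). Moreover,

$$HD\mathbb A'=\mathbb Af(\partial)H_0=DH'\mathbb A',$$

so $D$ is an intertwiner. This proves the claim.

We call $f$ the *symbol* of $D$ and write $D\sim f$. The same definition applies to the pairs $(H',H)$, $(H,H)$ and $(H',H')$. By (3.1), the symbol determines the operator for a given pair, its degree is the order of the operator, and symbols multiply under composition. By (2.3),

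$$H\sim E,\qquad H'\sim E,\qquad Z\sim z\,pc,\qquad Z'\sim z\,p'c.\tag{3.3}$$

The condition on $f$ can be read off from

$$f(\partial)\psi'_k\propto f(\kappa'_k)\,e^{\kappa'_kx}+\nu'_k\,f(-\kappa'_k)\,e^{-\kappa'_kx}.$$

If $\kappa'_k$ is not a common parameter, this function lies in $K$ only when it vanishes, that is, when $f(\pm\kappa'_k)=0$. If $\kappa'_k=\kappa_j=\mu_l$, it lies in $K$ exactly when it is a multiple of $\psi_j$, that is, when $f(\mu_l)=\rho_lf(-\mu_l)$. The polynomial $p'$ is even in $z$ and nonzero at $\pm\mu_l$. Hence the symbols of the intertwiners are precisely

$$f=p'g,\qquad g\in M=\{g\in\mathbb R[z]:\ g(\mu_l)=\rho_l\,g(-\mu_l),\ \ l=1,\dots,r\}.\tag{3.4}$$

Finally, write $\check g(z)=g(-z)$, and let $\tilde f$ be the symbol of $D^\dagger$. The adjoint of (3.2) reads $\Pi'\tilde f=\Pi\check f$. Consequently

$$D\sim p'g\quad\Longrightarrow\quad D^\dagger\sim p\,\check g.\tag{3.5}$$

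## 4. Supersymmetry of a pair with $r$ common levels

### 4.1 The two generators and their total order

The space $M$ is closed under multiplication by $E$, and it contains $c$ and $zc$. Choose $\xi\in M$ of least odd degree $2s+1$, and $\eta\in M$ of least even degree $2t$. Then $s,t\le r$.

Subtracting a multiple of $E^k\xi$ or $E^k\eta$ lowers the degree of any nonzero element of $M$. So these polynomials span $M$. Their degrees are distinct, so they form a basis.

Now count the elements of $M$ of degree at most $2r+1$ in two ways. All polynomials of such degree form a space of dimension $2r+2$. The $r$ conditions in (3.4) are independent on this space, since the values at the $2r$ points $\pm\mu_l$ can be prescribed freely. Comparing with the basis gives

$$(2r+2)-r=(r-s+1)+(r-t+1).$$

Thus $s+t=r$, or

$$\deg\xi+\deg\eta=2r+1.\tag{4.1}$$

Define $X\sim p'\xi$ and $Y\sim p'\eta$. By (3.4), every intertwiner is uniquely $u(H)X+v(H)Y$. Since $p'$ has degree $2(n-r)$ in $z$,

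$$|X|+|Y|=4(n-r)+2r+1=4n-2r+1 .$$

For $r=0$ we can take $\xi=z$ and $\eta=1$. Then $p'\xi=z\Pi'$ and $p'\eta=\Pi'$, which by (2.3) are the symbols of $\mathbb A\partial\mathbb A'^\dagger$ and $\mathbb A\mathbb A'^\dagger$. This proves (A).

For the pair $(H,H)$ we have $r=n$ and all $\rho_l=1$. Then $1\in M$, and by (4.1) we can take $\eta=1$ and $\xi=zc$. So the commutant of $H$ is generated over the polynomials in $H$ by $1$ and $Z$, and likewise for $H'$. The entries of a matrix operator commuting with $\mathcal H$ are intertwiners for the four possible pairs. This proves the first assertion of (B).

### 4.2 The superalgebra

Normalize $\xi,\eta$ so that the product of their leading coefficients is $(-1)^r$. By (4.1), the odd part $\tfrac12(\xi\check\eta-\check\xi\eta)$ of $\xi\check\eta$ has leading term $(-1)^rz^{2r+1}$. It vanishes at $0$, and by (3.4) it vanishes at every $\pm\mu_l$. It therefore equals $zc$.

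Let $\gamma$ be the even part of $\xi\check\eta$, and set $\alpha=\xi\check\xi$ and $\beta=\eta\check\eta$. All three are polynomials in $E$, and

$$\xi\check\eta=\gamma+zc,\qquad \check\xi\eta=\gamma-zc.\tag{4.2}$$

Multiplying the second identity by $\xi$ and the first by $\eta$ gives

$$zc\,\xi=\gamma\xi-\alpha\eta,\qquad zc\,\eta=\beta\xi-\gamma\eta.\tag{4.3}$$

By (3.3) and (3.5), multiplication of symbols turns these identities into the following products:

$$\begin{aligned}
XX^\dagger&=pp'\alpha, & X^\dagger X&=pp'\alpha,\\
YY^\dagger&=pp'\beta, & Y^\dagger Y&=pp'\beta,\\
XY^\dagger&=pp'\gamma+p'Z, & Y^\dagger X&=pp'\gamma+pZ',\\
YX^\dagger&=pp'\gamma-p'Z, & X^\dagger Y&=pp'\gamma-pZ',\\
ZX&=p\,(\gamma X-\alpha Y), & XZ'&=p'(\gamma X-\alpha Y),\\
ZY&=p\,(\beta X-\gamma Y), & YZ'&=p'(\beta X-\gamma Y).
\end{aligned}\tag{4.4}$$

The polynomials are evaluated at $H'$ in the first four entries of the right column, and at $H$ elsewhere.

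The first four rows give $\mathcal S_1^2=pp'\alpha$, $\mathcal Q_1^2=pp'\beta$, $\{\mathcal S_1,\mathcal Q_1\}=2pp'\gamma$, and

$$\{\mathcal S_1,\mathcal Q_2\}=-i\sigma_3[\mathcal S_1,\mathcal Q_1]=-2i\,\mathrm{diag}(p'Z,\,pZ')=p_+\mathcal P_1-p_-\mathcal P_2 .$$

The last two rows give the upper right entries of $[\mathcal P_a,\mathcal S_1]$ and $[\mathcal P_a,\mathcal Q_1]$. For example, that of $[\mathcal P_1,\mathcal S_1]$ is

$$-i(ZX-XZ')=ip_-(\alpha Y-\gamma X).\tag{4.5}$$

The lower left entries follow because a commutator of Hermitian operators is anti-Hermitian. The remaining relations in (2.6) follow because $\sigma_3$ anticommutes with the supercharges and commutes with $\mathcal P_a$. Also $[\mathcal P_1,\mathcal P_2]=0$ by the definition of $\mathcal P_2$. This proves (B).

### 4.3 Dependence on the translations

The space $M$ is defined by the numbers $\mu_l$ and $\rho_l$ alone. By (2.4), the translations enter the choice of $\xi,\eta$, and hence $\alpha,\beta,\gamma$, only through $\theta_1,\dots,\theta_r$.

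For the converse, note that $\xi$ and $\eta$ are coprime. A common complex zero would be a zero of every element of $M$, hence of $c$, and so would be one of the $\pm\mu_l$. But by interpolation $M$ contains a polynomial taking the nonzero values $\rho_l$ at $\mu_l$ and $1$ at $-\mu_l$.

By (4.2),

$$\frac{\xi}{\eta}=\frac{\gamma+zc}{\beta}.$$

Reducing the right side to lowest terms recovers $\xi,\eta$ up to a common constant, and therefore recovers $M$. Then $\rho_l=g(\mu_l)/g(-\mu_l)$ for any $g\in M$ with $g(-\mu_l)\neq0$, and (2.4) gives $\theta_l$. This proves (C).

## 5. Exact isospectrality

### 5.1 The central charge

If $r=n$, then $p=p'=1$ and $p_-=0$. By (2.6), $\mathcal P_1$ commutes with all the generators.

If $r<n$, then $p$ and $p'$ have different roots, so $p_-\ne0$. Since $\alpha\neq0$, the uniqueness in (A) shows that (4.5) does not vanish. This proves (D).

### 5.2 The special family with first-order supercharges

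By (3.4), an intertwiner has order $2(n-r)+\deg g$. This equals $1$ exactly when $r=n$ and $g$ is proportional to $z+C$ for some constant $C$. For $r=n$, the condition $z+C\in M$ reads

$$C+\kappa_j=e^{2\kappa_j\theta_j}(C-\kappa_j),\qquad j=1,\dots,n .$$

Equivalently, $\theta_j\ne0$ and $\kappa_j\coth\kappa_j\theta_j=C$ for every $j$. Given $H$, each real $C$ with $|C|>\kappa_n$ determines exactly one such partner $H'$.

By (4.1) we can take $\xi=z+C$ and $\eta=c$. Thus

$$\alpha=E+C^2,\qquad \beta=c^2,\qquad \gamma=Cc,\qquad Y=\mathbb A\mathbb A'^\dagger .$$

Comparing the coefficients of $\partial^n$ in $X\mathbb A'=\mathbb A(\partial+C)$ gives

$$X=\partial+\Delta,\qquad \Delta=C+\Big(\ln\frac{W'}{W}\Big)_x .\tag{5.1}$$

So $\mathcal S_1=i\sigma_2\partial+\sigma_1\Delta$ is a Bogoliubov–de Gennes Hamiltonian with smooth gap function $\Delta$, and $\mathcal S_1^2=\mathcal H+C^2$. It commutes with $\mathcal P_1$, and (3.3) gives

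$$\mathcal P_1^2=\mathcal H\,c(\mathcal H)^2=(\mathcal S_1^2-C^2)\prod_{j=1}^n(\mathcal S_1^2-C^2+\kappa_j^2)^2 .\tag{5.2}$$

This is the finite-gap property, and (5.2) is the spectral curve.

To put it in AKNS form, write $\mathcal S_1\Psi=\lambda\Psi$ as

$$\Psi_x=U\Psi,\qquad U=-i\lambda\sigma_2+\Delta\sigma_3 .$$

Eliminating derivatives with this equation, we see that $\mathcal P_1$ acts on its solutions as a matrix polynomial $N(x,\lambda)=-\sigma_2\lambda^{2n+1}+\cdots$ in $\lambda$. Since $\mathcal P_1$ maps solutions to solutions, $N_x=[U,N]$. In a basis that diagonalizes $\sigma_2$, this is the zero-curvature form of a stationary AKNS equation [10]. This proves (E) and completes the proof of the theorem. $\square$

## 6. Individual orders and particular cases

By (4.1), the least degree occurring in $M$ fixes both $|X|$ and $|Y|$. We use this to recover the cases considered separately in [3]. For $\rho_l\ne1$ put

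$$C_l=\mu_l\,\frac{\rho_l+1}{\rho_l-1}.$$

This equals $\mu_l\coth\mu_l\theta_l$ if $j+k$ in (2.4) is even, and $\mu_l\tanh\mu_l\theta_l$ if it is odd. For $g=u(E)+zv(E)$, the $l$-th condition in (3.4) becomes

$$u(-\mu_l^2)=C_l\,v(-\mu_l^2).\tag{6.1}$$

When $\rho_l=1$, it becomes $v(-\mu_l^2)=0$.

**At most one common level.** For any $n$ we obtain the following.

| Case | $\xi,\ \eta$ | $\alpha,\ \beta,\ \gamma$ | Orders of $X,\ Y$ |
|---|---|---|---|
| $r=0$ | $z,\ 1$ | $E,\ 1,\ 0$ | $2n+1,\ 2n$ |
| $r=1,\ \rho_1\ne1$ | $z+C_1,\ c$ | $E+C_1^2,\ c^2,\ C_1c$ | $2n-1,\ 2n$ |
| $r=1,\ \rho_1=1$ | $zc,\ 1$ | $Ec^2,\ 1,\ 0$ | $2n+1,\ 2n-2$ |

Substitution into (2.6) gives the superalgebras of Sections 3–5, 6.3 and 6.4 of [3].

**Isospectral pairs with two or three solitons.** For $r=n=2$, the orders are $(5,0)$ if $H=H'$, $(1,4)$ if $C_1=C_2$, and $(3,2)$ otherwise.

Now let $r=n=3$, with all $\theta_j\ne0$. By (6.1), $M$ has a nonzero element of degree at most $2$ exactly when the three points $(\kappa_j^2,C_j)$ are collinear. The orders are $(1,6)$ if the line is horizontal, $(5,2)$ for any other line, and $(3,4)$ if the points are not collinear. In particular, $C_1=C_2\neq C_3$ leaves the orders at $(3,4)$. This refines the remark on exceptional cases in Section 7 of [3].

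**Generic translations.** The space $M$ has a nonzero element of degree less than $r$ exactly when

$$\det\big(\mu_l^{\,k}-\rho_l(-\mu_l)^k\big)_{1\le l\le r,\ 0\le k<r}=0 .$$

The left side is a polynomial in the $\rho_l$. It is not identically zero, because at $\rho=0$ it is a Vandermonde determinant. For generic translations, $\xi$ and $\eta$ therefore have degrees $r$ and $r+1$ in some order. The two generators then have orders $2n-r$ and $2n-r+1$.

**Mutually shifted potentials.** Let $r=n$ and $\theta_j=\theta\ne0$ for all $j$. If $g\in M$ has degree $d$, the function $g(z)-e^{2\theta z}g(-z)$ vanishes at the $2n+1$ points $0,\pm\kappa_j$. Its $(d+1)$-st derivative is $e^{2\theta z}$ times a nonzero polynomial of degree $d$. By Rolle's theorem, the function has at most $2d+1$ real zeros, so $d\ge n$. The generators thus have orders $n$ and $n+1$. This includes the shifted Pöschl–Teller pairs, for which these orders are stated in Section 8 of [3].

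## 7. Discussion and outlook

The changes in the supersymmetric structure all come from (3.4). A level of $H'$ that $H$ does not share imposes two conditions on the symbol, while a shared level imposes one, with a coefficient set by the relative translation. This explains both the drop of the total order by two and the appearance of that translation in the superalgebra.

Equal numbers of solitons are not essential for the count. If $H'$ has $n'$ solitons, (3.1) gives $|D|=\deg f+n-n'$, while (3.4) and (4.1) are unchanged. The two generators then have total order $2(n+n'-r)+1$. For neighbours in a Darboux chain, $n'=r=n-1$ and all $\rho_l=1$, which gives the orders $1$ and $2n$ found in [5].

Multiplying the two identities (4.2) gives $\alpha\beta-\gamma^2=Ec^2$. This is the Jacobi–Mumford form of the equation of a hyperelliptic curve [11], here the nodal curve defined by the common levels. It suggests looking for a similar treatment of periodic finite-gap pairs, with functions on the spectral curve in place of polynomials in $z$.
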